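# Ascending chains of mld's with negative coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulling a singularity back to a simpler model preserves log discrepancies but creates a boundary with negative coefficients. We determine how much of the ascending chain condition (acc) for minimal log discrepancies (mld's) survives on quotient singularities with such a boundary. If its support has log canonical threshold at least $\lambda$, then the acc holds in $[0,\lambda]$, in every dimension. This is sharp for every rational $\lambda\le1$: in a suitable fixed dimension, and with one fixed coefficient $-m$, the mld's are dense in $[\lambda,\lambda+m]$. In particular, for log canonical support the acc holds for surfaces and fails from dimension three on.

## 1. Introduction

Shokurov reduced termination of log flips to two statements about mld's: lower semicontinuity and the acc [Sh]. A proof of the first has recently been given by Landi [La]. The second is open.

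**Conjecture 1.1 (ACC for mld's).** *The mld's of lc pairs of fixed dimension, with coefficients in a fixed subset of $[0,1]$ satisfying the descending chain condition (dcc), satisfy the acc.*

The conjecture holds for toric varieties and toric pairs, by Borisov [Bo] and Ambro [A]. It holds for quotient singularities without boundary, by Nakamura and Shibata [NS].

To apply such results to another singularity $V$, one passes to a model $X\to V$ with quotient singularities. The crepant boundary $-K_{X/V}$ then usually has negative coefficients, and its support need not be toric. Chen and Lin [CL] study the acc for generalized subpairs under boundedness hypotheses. Here we allow the local groups and the degrees of the equations of the boundary to be unbounded.

**Definition 1.2.** Let $0<\lambda\le 1$, and let $\Gamma\subset\mathbb R_{\ge0}$ satisfy the acc. Denote by $\mathcal M_n(\lambda,\Gamma)$ the set of numbers
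$$\operatorname{mld}\Big(P,X,-\sum m_iS_i\Big),$$
where

a) $X$ has dimension $n$ and a quotient singularity at the closed point $P$;

b) the $S_i$ are distinct prime divisors, and $m_i\in\Gamma$;

c) $(X,\lambda\sum S_i)$ is lc near $P$.

The coefficients $-m_i$ thus satisfy the dcc, as in Conjecture 1.1. Some condition like c) is necessary (Example 2.2).

**Question 1.3.** *Does $\mathcal M_n(\lambda,\Gamma)$ satisfy the acc? If not, in which range does it?*

**Main Theorem 1.4.**

(i) *$\mathcal M_n(\lambda,\Gamma)\cap[0,\lambda]$ satisfies the acc for all $n,\lambda,\Gamma$.*

(ii) *Let $\lambda=b/d$ with integers $1\le b\le d$, and let $n\ge b+2$. For every real $m>0$, the closure of $\mathcal M_n(\lambda,\{m\})$ contains $[\lambda,\lambda+m]$.*

(iii) *For $\lambda=1$ and $n=4$, statement (ii) remains true if we allow only isolated terminal cyclic quotient singularities $X$ and a single prime divisor $S$ with $(X,S)$ plt.*

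(iv) *The whole set $\mathcal M_2(1,\Gamma)$ satisfies the acc.*

The proof is in Section 5. The theorem answers Question 1.3. It neither proves nor disproves Conjecture 1.1, since the examples in (ii) and (iii) are not claimed to be crepant to pairs with effective boundary.

**Corollary 1.5.** *Suppose that $\Gamma$ contains a positive number. Then $\mathcal M_n(1,\Gamma)$ satisfies the acc if and only if $n\le2$.*

*Proof.* For $n=1$ the set is $\{1\}\cup(1+\Gamma)$. For $n=2$ use (iv). For $n\ge3$ use (ii) with $b=d=1$. □

For varieties without boundary we obtain the following.

**Corollary 1.6.** *Fix $n,\lambda,\Gamma$. Consider the normal $\mathbb Q$-Gorenstein $n$-folds $V$ that admit a projective birational morphism $X\to V$ such that $X$ has quotient singularities, $K_{X/V}=\sum m_iS_i$ with $m_i\in\Gamma$, and $(X,\lambda\sum S_i)$ is lc. The mld's of such $V$ which lie in $[0,\lambda]$ satisfy the acc. In particular, for $\lambda=1$ they avoid some interval $(1-\delta,1)$, where $\delta>0$ depends only on $n$ and $\Gamma$.*

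*Proof.* The variety $V$ is klt. Let $E$ compute its mld at a point, and let $Z$ be the centre of $E$ on $X$. This mld equals that of $(X,-K_{X/V})$ at the generic point of $Z$.

Cut $X$ by $\dim Z$ general hyperplanes. By Bertini's theorem on the local smooth covers, the section has quotient singularities. By Bertini's theorem on a log resolution, the coefficients, condition c) and the mld are preserved. So the mld belongs to $\mathcal M_{n-\dim Z}(\lambda,\Gamma)$, and (i) applies. □

Several ingredients are known. The description of divisors over a quotient singularity by group elements is that of Reid [R] and Ito–Reid [IR]; see also [NS]. Proposition 3.3 is a form of the recurrence argument behind the toric results [Lw], [Bo], [A], combined with the comparison of coefficients with their limits as in [BS, Section 2].

The new step in (i) is Proposition 3.1. When the weights sum to at most $\lambda$, the weighted order of a semi-invariant function is attained on a monomial of controlled degree. The examples of Section 4 show that this stops being true immediately above $\lambda$.

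### Notation and terminology

We work over $\mathbb C$ and follow [KM], except that $a(E,X,D)$ denotes the *log* discrepancy. The number $\operatorname{mld}(P,X,D)$ is the infimum of $a(E,X,D)$ over the prime divisors $E$ with centre $P$. It depends only on the analytic germ at $P$.

A quotient singularity is a germ analytically isomorphic to $(\mathbb C^n/G,0)$, where $G\subset \mathrm{GL}_n(\mathbb C)$ is finite. We always take $G$ without reflections.

For $v\in\mathbb R^n$ put $|v|=\sum v_l$ and $\|v\|=\max_l|v_l|$. Note that $|v|$ is a linear function of $v$. Inequalities between vectors are coordinatewise. For a nonzero power series $F=\sum c_\alpha x^\alpha$ and $v>0$, put
$$\operatorname{Supp}F=\{\alpha\mid c_\alpha\neq0\},\qquad \operatorname{ord}_vF=\min\{\alpha\cdot v\mid\alpha\in\operatorname{Supp}F\}.$$

## 2. Mld's and weights

Let $\pi\colon(\mathbb C^n,0)\to(X,P)$ be the quotient by $G$. It is étale in codimension one. Let $D=-\sum m_iS_i$ with $m_i\ge0$ and $P\in S_i$, and write $\pi^*S_i=\operatorname{div}F_i$.

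We may assume that each $F_i$ is semi-invariant under $G$. Indeed, $g^*F_i=u_gF_i$ for units $u_g$, and $\chi(g)=u_g(0)$ is a character. The sum $\sum_g\chi(g)^{-1}g^*F_i$ is a semi-invariant unit multiple of $F_i$.

By *eigencoordinates* for $g\in G$ we mean local analytic coordinates $x_1,\dots,x_n$ with
$$g^*x_l=e^{2\pi\sqrt{-1}\,w_l}x_l,\qquad 0<w_l\le1.$$
We call $w$ the *weight* of $g$. In these coordinates define
$$f(v)=|v|+\sum_i m_i\operatorname{ord}_vF_i\qquad(v>0).$$

**Lemma 2.1.**

(1) *For any $g\in G$ and any eigencoordinates for $g$,*
$$\operatorname{mld}(P,X,D)\le f(v)\quad\text{for all }v>0\text{ in }\mathbb Zw+\mathbb Z^n.$$

(2) *There is $g\in G$ such that $\operatorname{mld}(P,X,D)=f(w)$ in any eigencoordinates for $g$.*

*Proof.* Extend log discrepancies homogeneously to positive multiples of divisorial valuations. By the ramification formula [KM, proof of Proposition 5.20], such a valuation on $(\mathbb C^n,\pi^*D)$ and its restriction to $(X,D)$ have the same log discrepancy.

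(1) The valuation $\operatorname{ord}_v$ is centred at $0$ and has log discrepancy $f(v)>0$. It takes integer values on $g$-invariant functions. Its restriction to $X$ is therefore $q\operatorname{ord}_E$, where $E$ is a divisor with centre $P$ and $q$ is a positive integer. Hence $a(E,X,D)=f(v)/q\le f(v)$.

(2) Let $E$ be any divisor with centre $P$, and let $\nu$ extend $\operatorname{ord}_E$ to $\mathbb C^n$. Write its value group as $\frac1e\mathbb Z$. The inertia group of $\nu$ acts trivially on the residue field, and its action on a uniformizer identifies it with $\mu_e$. So it contains an element $g$ such that, for every function $h\neq0$,
$$\nu\big(g^*h-e^{2\pi\sqrt{-1}\,\nu(h)}h\big)>\nu(h).$$

In any eigencoordinates for $g$ this gives $\nu(x_l)\equiv w_l\pmod{\mathbb Z}$. As $\nu(x_l)>0$, we get $\nu(x_l)\ge w_l$, and hence $\nu(F_i)\ge\operatorname{ord}_wF_i$. The pair $(\mathbb C^n,\operatorname{div}(x_1\cdots x_n))$ is lc, so the log discrepancy of $\nu$ on $\mathbb C^n$ is at least $\sum\nu(x_l)$. Since $m_i\ge0$,
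$$a(E,X,D)\ge f(w).\tag{$*$}$$

Fix one system of eigencoordinates for each element of $G$. By $(*)$ and (1), the mld is the least of the finitely many resulting values $f(w)$. The proof of (1) shows that some divisor $E$ attains it. Now apply $(*)$ to this $E$ and use (1) again. □

**Example 2.2.** Let $X=\frac1r(1,1)$, and let $S_1,\dots,S_k$ be the images of $k$ distinct lines through the origin. Lemma 2.1 gives
$$\operatorname{mld}\Big(P,X,-m\sum S_i\Big)=\frac{2+mk}{r}.$$
For fixed $m>0$ these numbers are dense in $[0,\infty)$. So without condition c) the acc fails in every interval.

## 3. Bounded exponents and approximation

**Main Proposition 3.1.** *Let $g$ have weight $w$, and let $F\ne0$ be a power series in eigencoordinates for $g$ such that*

(1) *$F$ is semi-invariant under $g$, and $F(0)=0$;*

(2) *$(\mathbb C^n,\lambda\operatorname{div}F)$ is lc at $0$;*

(3) *$|w|\le\lambda$.*

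*Put $o=\operatorname{ord}_wF$. Then $0<o\le1$, and there is $\alpha\in\operatorname{Supp}F$ with*
$$\alpha\cdot w=o\qquad\text{and}\qquad|\alpha|\le\frac{n}{\lambda o}.$$

*Proof.* By (2), $\lambda\operatorname{ord}_vF\le|v|$ for every rational $v>0$. In particular $0<o\le1$. These inequalities also say that $\lambda^{-1}(1,\dots,1)$ lies in the Newton polyhedron of $F$. Thus there are numbers $\mu_\alpha\ge0$, indexed by a finite subset of $\operatorname{Supp}F$, with
$$\sum\mu_\alpha=1,\qquad\sum\mu_\alpha\alpha\le\lambda^{-1}(1,\dots,1).$$
Pairing with $w$ and using (3), we find
$$\sum\mu_\alpha(\alpha\cdot w-o)\le\frac{|w|}{\lambda}-o\le1-o.$$

By (1), all monomials of $F$ have the same character under $g$. So every $\alpha\cdot w-o$ is a nonnegative *integer*. The exponents with $\alpha\cdot w>o$ therefore have total mass at most $1-o$, and those with $\alpha\cdot w=o$ have total mass at least $o$.

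Since $\sum\mu_\alpha|\alpha|\le n/\lambda$, one of the latter exponents satisfies $o\,|\alpha|\le n/\lambda$. □

We also need Dirichlet's theorem with a prescribed sign.

**Lemma 3.2.** *Let $w\in\mathbb R^n$, let $\ell$ be a linear form, and let $\eta>0$. There are an integer $N\ge1$ and $p\in\mathbb Z^n$ with*
$$\|Nw-p\|<\eta\qquad\text{and}\qquad\ell(p)\ge N\ell(w).$$

*Proof.* By Dirichlet's theorem choose $N_0\ge1$ and $p_0\in\mathbb Z^n$ such that $e_0=N_0w-p_0$ has norm less than $\eta/2$. If $\ell(e_0)\le0$, we are done.

Otherwise apply the theorem to $(N_0+1)w$. We get $N_1>N_0$ and $p_1\in\mathbb Z^n$ for which $e_1=N_1w-p_1$ is so small that $\|e_1\|<\eta/2$ and $\ell(e_1)<\ell(e_0)$. Take $N=N_1-N_0$ and $p=p_1-p_0$. □

**Proposition 3.3.** *Let $w_j\in(0,1]^n$ converge to $w$. Let $L_j$ and $\ell$ be linear forms, and put $a_j=L_j(w_j)$. Suppose that*

(1) *$L_j(v)\ge\ell(v)$ for all $v\ge0$;*

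(2) *$L_j(v)\ge a_j$ for all $v>0$ in $\mathbb Zw_j+\mathbb Z^n$.*

*Then $a_j\ge\ell(w)$ for all $j\gg0$.*

The coefficients of the $L_j$ need not be bounded.

*Proof.* Choose $\eta\in(0,1)$ smaller than every positive coordinate of $w$, and take $N,p$ as in Lemma 3.2. Then $p\ge0$, and $p$ vanishes in each coordinate in which $w$ does. Put
$$v_j=(N+1)w_j-p.$$

In a coordinate where $w$ vanishes, $v_j$ is positive because $w_j$ is. In any other coordinate, the limit $w+(Nw-p)$ is positive by the choice of $\eta$. So $v_j>0$ for $j\gg0$. For these $j$,
$$a_j\le L_j(v_j)=(N+1)a_j-L_j(p)\le(N+1)a_j-\ell(p)\le(N+1)a_j-N\ell(w).$$
This is the required inequality. □

## 4. Dense families

**Construction 4.1.** Fix integers $1\le b\le d$ and $c\ge1$, and a real number $m>0$. Put $\lambda=b/d$ and $n=b+1+c$. Let $k\ge2$ and $r$ be coprime positive integers such that
$$d\mid r\qquad\text{and}\qquad\frac{(m+1)k+c}{r}\le m.\tag{$**$}$$
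In particular $k<r$. Let $g$ act on the coordinates $x_1,\dots,x_b,y,z_1,\dots,z_c$ with weight
$$w=\Big(\frac1d,\dots,\frac1d,\ \frac kr,\ \frac1r,\dots,\frac1r\Big).$$

The group $G=\langle g\rangle$ has order $r$. Each nontrivial element acts nontrivially on both $y$ and $z_1$, so $G$ has no reflections. The polynomial
$$F=(x_1^d+\dots+x_b^d)\,y+z_1^k$$
is semi-invariant. It is irreducible, being linear in $y$ with coprime coefficients. Let $X=\mathbb C^n/G$, let $P$ be the image of the origin, and let $S$ be the image of $\operatorname{div}F$.

**Proposition 4.2.** *The pair $(X,\lambda S)$ is lc near $P$, and*
$$\operatorname{mld}(P,X,-mS)=\lambda+\frac{(m+1)k+c}{r}.$$

*Proof.* The polynomial $x_1^d+\dots+x_b^d$ has lc threshold $\min\{1,b/d\}=\lambda$. The same is true of its product $F_0$ with the independent variable $y$. For $t\ne0$, the polynomial $F_0+tz_1^k$ differs from $F$ by a rescaling of $z_1$. By semicontinuity of lc thresholds [DK], the threshold of $F$ at $0$ is at least $\lambda$. Hence $(X,\lambda S)$ is lc near $P$ [KM, Proposition 5.20].

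For $1\le j\le r$, write the weight of $g^j$ as
$$(s_j,\dots,s_j,\ t_j,\ j/r,\dots,j/r).$$
Here $s_j\ge1/d$, and $t_j\in(0,1]$ is congruent to $jk/r$ modulo $\mathbb Z$. By Lemma 2.1, the mld is the least of the numbers
$$\varphi(j)=bs_j+t_j+\frac{cj}{r}+m\min\Big\{ds_j+t_j,\ \frac{jk}{r}\Big\}.$$

If $jk\le r$, then $t_j=jk/r$, so
$$\varphi(j)=bs_j+j\,\frac{(m+1)k+c}{r}\ \ge\ \varphi(1)=\lambda+\frac{(m+1)k+c}{r}.$$

If $jk>r$, then both entries of the minimum exceed $1$. Thus $\varphi(j)>\lambda+m$, which is at least $\varphi(1)$ by $(**)$. □

The order of $F$ at the minimizing weight is attained only on $z_1^k$. As $k\to\infty$, this order can stay bounded away from zero while $|w|$ exceeds $\lambda$ by as little as we like. So assumption (3) of Proposition 3.1 is sharp.

**Proposition 4.3.** *Let $k\ge2$ and $r$ be coprime, with $((m+1)k+1)/r\le m$. Let*
$$X=\tfrac1r(1,-1,k,1),$$
*with coordinates $x_1,x_2,y,z$ on the cover, and let $S$ be the image of $\{x_1x_2y+z^k=0\}$. Then $X$ has an isolated terminal singularity, $(X,S)$ is plt, and*
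$$\operatorname{mld}(P,X,-mS)=1+\frac{(m+1)k+1}{r}.$$

*Proof.* All four weights are coprime to $r$, so the singularity is isolated. For $1\le j<r$, the $j$-th power of the generator has weight
$$(j/r,\ 1-j/r,\ t_j,\ j/r),$$
with $t_j$ as above. The sum of these entries exceeds $1$, so $X$ is terminal by the Reid–Tai criterion [R].

The hypersurface $\{x_1x_2y+z^k=0\}$ is singular only along three lines, so it is normal. It is toric and Gorenstein, and hence canonical. By inversion of adjunction and passage to the quotient, $(X,S)$ is plt [KM, Theorem 5.50, Proposition 5.20].

In Lemma 2.1 the identity contributes $4+m\min\{3,k\}>1+m$. The other elements contribute
$$1+t_j+\frac jr+m\min\Big\{1+t_j,\ \frac{jk}{r}\Big\}.$$
These are the numbers $\varphi(j)$ of the previous proof for $b=c=d=1$. Their minimum is $\varphi(1)$. □

## 5. Proof of Main Theorem

(i) Suppose that $a_1<a_2<\cdots$ lie in $\mathcal M_n(\lambda,\Gamma)\cap[0,\lambda]$, and let $a$ be their limit. Apply Lemma 2.1 to the $j$-th subpair. We obtain a weight $w_j$ and semi-invariant series $F_{ij}$ vanishing at $0$, with
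$$a_j=|w_j|+\sum_i m_{ij}o_{ij},\qquad o_{ij}=\operatorname{ord}_{w_j}F_{ij}.$$

The pair $(\mathbb C^n,\lambda\operatorname{div}\prod_iF_{ij})$ is lc at $0$. So there are at most $n/\lambda$ indices $i$, and each $F_{ij}$ satisfies assumption (2) of Proposition 3.1. Also $|w_j|\le a_j\le\lambda$. That proposition gives $o_{ij}\le1$ and exponents $\alpha_{ij}\in\operatorname{Supp}F_{ij}$ with
$$\alpha_{ij}\cdot w_j=o_{ij},\qquad|\alpha_{ij}|\le\frac n{\lambda o_{ij}}.$$

After passing to a subsequence, we may assume that

a) the number of indices $i$ is independent of $j$;

b) $w_j\to w$ and $o_{ij}\to o_i$;

c) $m_{ij}$ is nonincreasing in $j$, with limit $m_i$;

d) whenever $o_i>0$, the exponent $\alpha_{ij}=\alpha_i$ is independent of $j$.

For c) we use the acc for $\Gamma$, and for d) the bound on $|\alpha_{ij}|$. Define
$$L_j(v)=|v|+\sum_i m_{ij}\,\alpha_{ij}\cdot v,\qquad \ell(v)=|v|+\sum_{o_i>0}m_i\,\alpha_i\cdot v.$$

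Then $L_j(w_j)=a_j$, and $L_j\ge\ell$ on $v\ge0$. The $m_{ij}$ are bounded by c), so the indices with $o_i=0$ contribute nothing to the limit of the $a_j$. Hence $\ell(w)=a$.

For $v>0$ we have $\alpha_{ij}\cdot v\ge\operatorname{ord}_vF_{ij}$. So Lemma 2.1(1) gives $L_j(v)\ge a_j$ for all $v>0$ in $\mathbb Zw_j+\mathbb Z^n$. By Proposition 3.3, $a_j\ge a$ for $j\gg0$, a contradiction.

(ii) Use Construction 4.1 with $c=n-b-1$. Let $0<\theta<m$. For each prime $k>d$, choose a positive multiple $r$ of $d$ which is not divisible by $k$ and lies within $2d$ of $(m+1)k/\theta$. Then
$$\frac{(m+1)k+c}{r}\longrightarrow\theta\qquad(k\to\infty),$$
so $(**)$ holds for $k\gg0$. By Proposition 4.2, $\lambda+\theta$ lies in the closure of $\mathcal M_n(\lambda,\{m\})$.

(iii) Choose $k$ and $r$ in the same way, with $c=d=1$, and use Proposition 4.3.

(iv) Take $g$ as in Lemma 2.1(2). The curve $\operatorname{div}\prod F_i\subset\mathbb C^2$ is lc, so it is empty, smooth or nodal at $0$. We claim that in suitable eigencoordinates for $g$, each $F_i$ is a unit times a polynomial of degree at most $2$.

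If $g$ preserves every branch, choose $g$-semi-invariant equations of the branches and complete them to a system of eigencoordinates. Each $F_i$ is then a unit times a product of distinct coordinates.

Otherwise $g$ exchanges the two branches of a node, and there is only one $F_i$. Choose an equation $h_1$ of one branch with $(g^2)^*h_1=\zeta^2h_1$ for some $\zeta\in\mathbb C^*$, and put $h_2=\zeta^{-1}g^*h_1$. Then $x=h_1+h_2$ and $y=h_1-h_2$ are eigencoordinates, and $F_1$ is a unit times $x^2-y^2$. This proves the claim.

Units do not change weighted orders. So for any sequence in $\mathcal M_2(1,\Gamma)$ we can choose the exponents $\alpha_{ij}$ with $|\alpha_{ij}|\le2$, without any bound on the mld's. The set $\Gamma$ is bounded and the weights lie in $(0,1]^2$, so the sequence is bounded and we can arrange a)–d). The rest of the proof of (i) shows that it cannot be strictly increasing. □
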